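\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short classification of $\mathcal{L}$-- and
$\mathcal{R}$--cross-sections in the Brauer semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the classification, due to
Kudryavtseva, Maltcev and Mazorchuk, of the $\mathcal{L}$-- and
$\R$--cross-sections in the Brauer semigroup $\B_n$. The problem is reduced to
one equation for signs, which is solved using the connectivity of a Kneser
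graph. We also show that two $\R$--cross-sections are isomorphic only when they
are $\Sym_n$-conjugate, and we correct two statements about the case $n=5$.
\end{abstract}

\section{Introduction}\label{s1}

A {\em cross-section} of an equivalence relation on a semigroup is a system of
representatives of the classes which is closed under multiplication. For Green's
relations $\mathcal{L}$, $\R$ and $\mathcal{H}$ one speaks of $\mathcal{L}$--,
$\R$-- and $\mathcal{H}$--cross-sections.

These are known for several classical semigroups. In the symmetric inverse
semigroup $\mathcal{IS}_n$ the $\mathcal{H}$--cross-sections were found in
\cite{CR}, and the $\mathcal{L}$-- and $\R$--cross-sections in \cite{GM}.
Isomorphic $\R$--cross-sections of $\mathcal{IS}_n$ are conjugate by \cite{GM},
and every isomorphism between them is a conjugation by \cite{Ko}. The full
transformation semigroup is treated in \cite{Pe,Bo}.

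For the Brauer semigroup $\B_n$, which goes back to \cite{Br}, the problem was
solved by Kudryavtseva, Maltcev and Mazorchuk. Their main result
\cite[Theorem~19]{KMM} lists the $\R$--cross-sections for every $n$. For
$n\geq 7$ there are $n!$ of them, and they form two conjugacy classes of equal
size, represented by the regular and the alternating cross-sections. These two
monoids are not isomorphic for $n\geq 6$ by \cite[Theorem~20]{KMM}. The proof in
\cite{KMM}, which is the only one we know of, uses three separate inductions on
$n$, a case analysis for $n=7$, and calculations for $n\leq 6$ which are not
written out. The non-isomorphism takes eleven further cases.

Here we give a proof which needs none of these. We keep the following ideas of
\cite{KMM}, and prove whatever we use: the passage to canonical cross-sections,
the description of their generators by two-valued parameters (our signs), and
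the reordering of a product of generators by exchanges of neighbors. The
simplification comes from four observations.
\begin{itemize}
\item The exchange relation between two generators holds automatically, except
for one equation between signs. Instances of this equation serve as necessary
conditions in \cite{KMM}. Its sufficiency settles existence for all $n$ at once.
\item At each stage the equation says that a certain function on two-element
sets takes equal values on disjoint sets. On five or more points such a function
is constant. The largest set involved has $n-2$ points, which explains the
threshold $n=7$.
\item An arbitrary cross-section is brought to canonical form by multiplying
with an element of minimal rank and with one test element.
\item The divisibility order of a cross-section recovers its $n$ points. Hence
for $n\geq 5$ all isomorphisms are conjugations.
\end{itemize}
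We obtain every assertion of \cite[Theorems~19 and~20]{KMM}, with one necessary
correction: for $n=5$ some cross-sections have a trivial stabilizer. The number
of cross-sections is not affected.

Section~\ref{s2} fixes the notation. Canonical cross-sections are determined in
Section~\ref{s3}, and Section~\ref{s4} contains the classifications up to
conjugacy and up to isomorphism. In Section~\ref{s5} we compare our results for
$n=5$ with those of \cite{KMM}.

\section{Preliminaries on Brauer diagrams}\label{s2}

Let $M=\{1,\dots,n\}$, $M'=\{1',\dots,n'\}$ and $m=\lfloor n/2\rfloor$. A
{\em pair} is a two-element subset of $M$, and a {\em matching} is a set of
disjoint pairs. The elements of $\B_n$ are the partitions of $M\cup M'$ into
two-element sets, drawn as strands with $M$ on the left and $M'$ on the right.
To form $\alpha\beta$, glue the right side of $\alpha$ to the left side of
$\beta$, follow the strands, and discard closed loops.

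A pair $e$ is a {\em left bracket} of $\alpha$ if $e\in\alpha$, and a {\em right
bracket} if $e'\in\alpha$. The left and the right brackets form matchings
$\lambda(\alpha)$ and $\rho(\alpha)$ of the same size. The other strands are the
{\em lines} $\{x,y'\}$. They define a partial bijection $x\mapsto x\alpha=y$ of
$M$, whose image we denote by $\im\alpha$ and whose inverse we write as
$y\mapsto y\alpha^{-1}$. The elements without brackets form the symmetric group
$\Sym_n$. For $\sigma\in\Sym_n$ the conjugate
$\alpha^\sigma=\sigma^{-1}\alpha\sigma$ is obtained by renaming each $x$ as
$x\sigma$ on both sides of $\alpha$.

The following rules are read off from the definition of the product. The
{\em middle graph} of $\alpha\beta$ has vertex set $M$ and edges $\rho(\alpha)$
and $\lambda(\beta)$, a common pair giving a double edge.
\begin{enumerate}[(P1)]
\item $\lambda(\alpha)\subseteq\lambda(\alpha\beta)$ and
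$\rho(\beta)\subseteq\rho(\alpha\beta)$.
\item $\lambda(\alpha\beta)=\lambda(\alpha)$, unless some component of the
middle graph is a path whose first and last edges lie in $\lambda(\beta)$.
\item Let $\lambda(\beta)=\{e\}$. If $e\not\subseteq\im\alpha$, then
$\lambda(\alpha\beta)=\lambda(\alpha)$. If $e\subseteq\im\alpha$, then
\[
\lambda(\alpha\beta)=\lambda(\alpha)\cup\{e\alpha^{-1}\},\qquad
\rho(\alpha\beta)=\rho(\beta)\cup\{g\beta: g\in\rho(\alpha)\},
\]
and the partial bijection of $\alpha\beta$ is the composite of those of $\alpha$
and $\beta$.
\end{enumerate}

We have $\alpha\,\R\,\beta$ if and only if $\lambda(\alpha)=\lambda(\beta)$, see
\cite[Theorem~7]{Ma}. Indeed, one direction is (P1), and two elements with the
same left brackets differ by a right factor from $\Sym_n$. Reflection of
diagrams is an anti-automorphism, so it exchanges $\mathcal{L}$-- and
$\R$--cross-sections. From now on {\em cross-section} means $\R$--cross-section.

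Thus a cross-section is a subsemigroup containing, for each matching $E$,
exactly one element $\alpha_E$ with $\lambda(\alpha_E)=E$. We write $\alpha_e$
for $\alpha_{\{e\}}$. The permutation $\alpha_\varnothing$ equals its square, so
it is $\id$. If a pair $g$ is disjoint from all members of $E$, then (P3) gives
\begin{equation}\label{gen}
\alpha_{E\cup\{g\}}=\alpha_E\,\alpha_{g\alpha_E}.
\end{equation}
Hence the elements $\alpha_e$ generate the cross-section as a monoid, and they
satisfy the {\em exchange relation}
\begin{equation}\label{exch}
\alpha_e\,\alpha_{g\alpha_e}=\alpha_g\,\alpha_{e\alpha_g}
\qquad\text{for all disjoint pairs } e,g.
\end{equation}

\section{Canonical $\R$--cross-sections and their signs}\label{s3}

For $0\leq r\leq m$ put $M_r=\{1,\dots,n-2(m-r)\}$, so that $|M_0|\leq 1$ and
$M_m=M$. The pairs $B_r=M_r\setminus M_{r-1}$, $1\leq r\leq m$, are called
{\em blocks}, and all other pairs are called {\em links}. Put $d(e)=0$ for a
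block and $d(e)=1$ for a link, with values in $\Z/2$. If $y$ lies in a block,
then $\bar y$ is the other point of that block. The {\em level} of a pair $e$ is
the least $q$ with $e\subseteq M_q$. When a link of level $q$ is introduced as
$\{x,y\}$, it is understood that $x\in M_{q-1}$ and $y\in B_q$.

An element $\gamma\in\B_n$ is {\em canonical} if
$\rho(\gamma)=\{B_{h+1},\dots,B_m\}$ for some $h\in\{0,\dots,m\}$; then
$\im\gamma=M_h$. A cross-section is {\em canonical} if all its elements are.

Let $\lambda(\alpha)=\{e\}$ and $\rho(\alpha)=\{B_m\}$, where $e$ has level $q$.
We call $\alpha$ {\em elementary} if
\begin{enumerate}[(a)]
\item $\alpha$ fixes every point of $M_{q-1}\setminus e$ and, when $e$ is a link
$\{x,y\}$, sends $\bar y$ to $x$;
\item $B_r\alpha=B_{r-1}$ for $q<r\leq m$.
\end{enumerate}
Such an element maps $M_r\setminus e$ onto $M_{r-1}$ for every $r\geq q$.

\begin{lemma}\label{l1}
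\begin{enumerate}[(i)]
\item Let $\gamma$ be canonical and let $\alpha$ be elementary with left bracket
$e$. Then $\gamma\alpha$ is canonical. If $e\not\subseteq\im\gamma$, then
$\gamma\alpha=\gamma$.
\item In a canonical cross-section every $\alpha_e$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $\alpha$ with $\lambda(\alpha)=\{e\}$ and $\rho(\alpha)=\{B_m\}$, where
$e$ has level $q$, and any canonical $\gamma$ with image $M_h$. For (ii) we take
both in the cross-section, which is possible for every $h$.

Let $h\geq q$. By (P3) we have
$\rho(\gamma\alpha)=\{B_{h+1}\alpha,\dots,B_m\alpha,B_m\}$. So (b) implies that
$\gamma\alpha$ is canonical. In (ii) we know that $\gamma\alpha$ is canonical,
and taking $h=m-1,\dots,q$ in turn gives (b).

Let $h<q$, so that $B_q,\dots,B_m\in\rho(\gamma)$. Follow the strand of
$\gamma\alpha$ which enters $\alpha$ at a middle point $z\in M_{q-1}$. If
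$z\notin e$, it ends at $(z\alpha)'$. If $e$ is a link $\{x,y\}$ and $z=x$, it
runs through $e$ and $B_q$ and ends at $(\bar y\alpha)'$. So (a) says precisely
that each of these strands ends at $z'$. In (ii) take $h=q-1$. Then these
strands continue the lines of $\gamma$, and $\gamma\alpha=\gamma$ by (P3), which
gives (a). In (i), condition (a) shows that $\gamma\alpha$ has all the lines of
$\gamma$ and the right brackets $B_{h+1},\dots,B_{q-1}$. Condition (b) supplies
the right brackets $B_q,\dots,B_{m-1}$, and (P1) supplies $B_m$ and the left
brackets of $\gamma$. Hence $\gamma\alpha=\gamma$.
\end{proof}

Now choose, for every pair $e$, an arbitrary elementary element $\alpha_e$ with
left bracket $e$. The only freedom lies in the bijections in (b). For
$e\subseteq M_{r-1}$ define the {\em sign} $s_r(e)\in\Z/2$ to be $0$ if
$\alpha_e\colon B_r\to B_{r-1}$ is increasing, and $1$ otherwise. Choosing the
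family $(\alpha_e)$ is then the same as choosing arbitrary functions
\[
s_r\colon\{\text{pairs in }M_{r-1}\}\longrightarrow\Z/2,\qquad 2\leq r\leq m.
\]
(The parameter $\alpha_{i,j}^{(l)}\in\Sym_2$ of \cite{KMM} corresponds to
$s_{m+1-l}(\{i,j\})$.) The next lemma holds for every choice of signs.

\begin{lemma}\label{l2}
Let $e$ and $g$ be disjoint pairs of levels $p\leq q$, respectively.
\begin{enumerate}[(i)]
\item If $p<q$, then $e\alpha_g=e$, the pair $g\alpha_e$ has level $q-1$, and
$d(g\alpha_e)=d(g)$.
\item If $p=q$, then $e$ and $g$ are links $\{x,y\}$ and $\{z,\bar y\}$, and
$e\alpha_g=g\alpha_e=\{x,z\}$.
\end{enumerate}
In both cases the two sides of \eqref{exch} agree as maps on
$M_q\setminus(e\cup g)$, and
\begin{equation}\label{deq}
d(e)+d(g\alpha_e)=d(g)+d(e\alpha_g).
\end{equation}
\end{lemma}

\begin{proof}
Let $p<q$. Then $\alpha_g$ fixes both points of $e$, while $\alpha_e$ maps $B_q$
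onto $B_{q-1}$ and $M_{q-1}\setminus e$ onto $M_{q-2}$. This gives (i). By (a),
applied to $\alpha_g$ and to $\alpha_{g\alpha_e}$, both sides of \eqref{exch}
send $z\in M_{q-1}\setminus(e\cup g)$ to $z\alpha_e$. If $g$ is a link
$\{x,y\}$, both send the remaining point $\bar y$ to $x\alpha_e$, since
$\bar y\alpha_e=\overline{y\alpha_e}$.

Let $p=q$. Each of the two pairs contains one point of $B_q$, and (ii) follows
from (a). So the second factors in \eqref{exch} coincide, and both first factors
fix $M_q\setminus(e\cup g)=M_{q-1}\setminus\{x,z\}$ pointwise.

Equality \eqref{deq} is immediate from (i) and (ii).
\end{proof}

\begin{proposition}\label{p3}
The family $(\alpha_e)$ generates, as a monoid, a canonical cross-section if and
only if
\begin{equation}\label{seq}
s_r(e)+s_{r-1}(g\alpha_e)=s_r(g)+s_{r-1}(e\alpha_g)
\end{equation}
for $3\leq r\leq m$ and all disjoint pairs $e,g\subseteq M_{r-1}$. This gives a
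bijection between the solutions of \eqref{seq} and the canonical cross-sections.
\end{proposition}

\begin{proof}
Let $e,g$ be disjoint, and let $q\geq 2$ be the larger of their levels. Both
sides of \eqref{exch} are canonical by Lemma~\ref{l1}(i), have left brackets
$e,g$ by (P3), and agree on $M_q\setminus(e\cup g)$ by Lemma~\ref{l2}. For $r>q$
both map $B_r$ onto $B_{r-2}$, since $g\alpha_e$ and $e\alpha_g$ lie in
$M_{q-1}$. They agree on $B_r$ exactly when \eqref{seq} holds. So the system
\eqref{seq} is equivalent to \eqref{exch}, and in particular it is necessary.

Conversely, assume \eqref{exch}. For sequences of disjoint pairs define
$[\ ]=\id$ and
\[
[g_1,\dots,g_k]=\gamma\,\alpha_{g_k\gamma},\qquad\text{where }
\gamma=[g_1,\dots,g_{k-1}].
\]
By Lemma~\ref{l1}(i) and (P3), the element $\beta=[g_1,\dots,g_k]$ is canonical
and has left brackets $g_1,\dots,g_k$. Moreover, $\beta\alpha_e$ equals
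$[g_1,\dots,g_k,e\beta^{-1}]$ if $e\subseteq\im\beta$, and equals $\beta$
otherwise. So these elements form the monoid generated by the $\alpha_e$, and
this monoid meets every $\R$--class. It remains to see that the order of the
$g_i$ is irrelevant. For $\gamma=[g_1,\dots,g_{i-1}]$ the definition gives
\[
[g_1,\dots,g_{i+1}]=\gamma\,[g_i\gamma,\,g_{i+1}\gamma],
\]
and \eqref{exch} says that $[e,g]=[g,e]$. Hence exchanging $g_i$ and $g_{i+1}$
changes neither this partial product nor any later factor. Such exchanges
generate all reorderings.

Finally, a canonical cross-section is generated by its elements $\alpha_e$ by
\eqref{gen}, and they are elementary by Lemma~\ref{l1}(ii). So it comes from
exactly one solution.
\end{proof}

Let $\eps\in\Z/2$. Adding $\eps$ times \eqref{deq} to \eqref{seq}, we obtain:
\begin{itemize}
\item[$(*)$] {\em If $s_{r-1}=\eps d$, then \eqref{seq} holds for this $r$ if
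and only if $s_r+\eps d$ takes equal values on any two disjoint pairs in
$M_{r-1}$.}
\end{itemize}
In particular, putting $s_r=\eps d$ for all $r$ gives a canonical cross-section.
As in \cite{KMM}, it is called {\em regular} for $\eps=0$ and {\em alternating}
for $\eps=1$. Call a cross-section {\em normalized} if it is canonical and
$s_r(B_1)=0$ for $2\leq r\leq m$.

\begin{proposition}\label{p4}
The normalized cross-sections of $\B_n$ are the following.
\begin{enumerate}[(i)]
\item For $n\leq 4$ there is one, the regular cross-section.
\item For $n=5$ there are four, with arbitrary $s_2(\{1,2\})$ and
$s_2(\{1,3\})$.
\item For $n=6$ there are four, with $s_3(\{3,4\})=0$ and arbitrary common
values $s_3(\{1,3\})=s_3(\{2,4\})$ and $s_3(\{2,3\})=s_3(\{1,4\})$.
\item For $n\geq 7$ there are two, the regular and the alternating
cross-sections.
\end{enumerate}
\end{proposition}

\begin{proof}
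For $n\leq 5$ the system \eqref{seq} is empty. There are no signs for $n\leq 3$,
only $s_2(B_1)$ for $n=4$, and three signs for $n=5$, where $B_1=\{2,3\}$. For
$n=6$ we have $B_1=\{1,2\}$ and $s_2=0$, so (iii) is $(*)$.

Let $n\geq 7$, and let $k\in\{2,3\}$ be such that $|M_{k-1}|\in\{3,4\}$. Then
$k<m$. By Lemma~\ref{l2}(ii), equation \eqref{seq} gives
\[
s_{k+1}(\{x,y\})=s_{k+1}(\{z,\bar y\})\qquad
\text{for $y\in B_k$ and distinct $x,z\in M_{k-1}$.}
\]
As $|M_{k-1}|\geq 3$, any two values of $x$ admit a common $z$. So the left side
does not depend on $x$, and hence not on $y$ either. Thus $s_{k+1}$ has a
constant value $\eps$ on the links of level $k$.

Next put $e=B_1$ in \eqref{seq}. Lemma~\ref{l2}(i) and the normalization give
\begin{equation}\label{shift}
s_{r-1}(g\alpha_{B_1})=s_r(g)\qquad\text{for all pairs }
g\subseteq M_{r-1}\setminus B_1.
\end{equation}
Taking blocks for $g$ and iterating, we see that all signs of blocks vanish.
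Every link in $M_{k-1}$ has level $k-1$, so it equals $g\alpha_{B_1}$ for a link
$g$ of level $k$. By \eqref{shift}, $s_k$ has the value $\eps$ on it. As
$M_{k-2}$ contains no link, we have $s_r=\eps d$ for all $r\leq k$.

For $r>k$ the set $M_{r-1}$ has at least five points, so any two intersecting
pairs in it are disjoint from a common third pair. In other words, the Kneser
graph, which joins disjoint pairs in $M_{r-1}$, is connected. If
$s_{r-1}=\eps d$, then $s_r+\eps d$ is therefore constant by $(*)$, and it
vanishes at $B_1$. Hence $s_r=\eps d$ for all $r$.
\end{proof}

\section{The main results}\label{s4}

Let $t_r$ be the transposition of the two points of $B_r$, and put
\[
\tau=t_m\cdots t_1=(n-1,n)(n-3,n-2)\cdots\in\Sym_n .
\]
Let $\Lambda$ be a canonical cross-section and $\pi\in\Sym_n$. Then
$\Lambda^\pi$ is canonical if and only if $\pi$ preserves every block, that is,
$\pi=t_1^{c_1}\cdots t_m^{c_m}$ with $c_r\in\Z/2$. In this case the signs of
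$\Lambda^\pi$ are given by
\begin{equation}\label{gauge}
s^\pi_r(e\pi)=s_r(e)+c_r+c_{r-1}.
\end{equation}

\begin{proposition}\label{p5}
Let $n\geq 2$ and let $\Theta$ be a cross-section of $\B_n$. There are exactly
two permutations which conjugate $\Theta$ to a normalized cross-section, and
they have the form $\sigma$ and $\sigma\tau$.
\end{proposition}

\begin{proof}
Take $\omega\in\Theta$ with $m$ left brackets. For every $\beta\in\Theta$ rule
(P1) gives $\lambda(\omega\beta)=\lambda(\omega)$. Hence $\omega\beta=\omega$,
and so $\rho(\beta)\subseteq\rho(\omega)$. Thus any two right brackets occurring
in $\Theta$ are equal or disjoint.

Let $\alpha,\beta\in\Theta$ with $|\rho(\beta)|\leq|\rho(\alpha)|$. We claim
that $\rho(\beta)\subseteq\rho(\alpha)$. Choose an injection
$j\colon\rho(\beta)\setminus\rho(\alpha)\to\rho(\alpha)\setminus\rho(\beta)$.
For each $X$ in its domain choose one pair joining a point of $X$ to a point of
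$j(X)$. Together with $\rho(\alpha)\cap\rho(\beta)$ these pairs form a matching
$E$ of size $|\rho(\beta)|$. In the middle graphs of $\alpha\alpha_E$ and
$\beta\alpha_E$, each component containing an edge of $E$ is a double edge or a
path with two edges. By (P2) we get $\alpha\alpha_E=\alpha$ and
$\beta\alpha_E=\beta$. So $\rho(\alpha_E)\subseteq\rho(\alpha)\cap\rho(\beta)$
by (P1). Since $|\rho(\alpha_E)|=|\rho(\beta)|$, the claim follows.

The matchings $\rho(\alpha)$, $\alpha\in\Theta$, thus form a chain with one
member of each size $0,\dots,m$. Renaming the points, we find a canonical
conjugate $\Lambda$ of $\Theta$. By \eqref{gauge}, $\Lambda^\pi$ is normalized
if and only if $\pi=t_1^{c_1}\cdots t_m^{c_m}$ and $c_r+c_{r-1}=s_r(B_1)$ for
$2\leq r\leq m$. Here $c_1$ is arbitrary and determines the other $c_r$, and the
two solutions differ by $\tau$.
\end{proof}

\begin{theorem}\label{main}
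The $\R$--cross-sections of $\B_n$ are as follows.
\begin{enumerate}[(i)]
\item For $n=1$ the only one is $\{\id\}$.
\item For $n=2$ the only one is the canonical cross-section
$\{\id,\alpha_{\{1,2\}}\}$.
\item For $n=3$ there are three: the unique canonical cross-section and its
conjugates by $(1,2)$ and $(1,3)$.
\item For $n=4$ there are $12$, all conjugate to the regular cross-section.
\item For $n=5$ there are $2\cdot 5!$, forming three conjugacy classes of sizes
$60$, $60$ and $120$. Each is conjugate to a canonical cross-section with
$s_2(\{1,2\})=0$.
\item For $n=6$ there are $2\cdot 6!$, forming four conjugacy classes of size
$360$. These are represented by the canonical cross-sections with
$s_2(\{1,2\})=s_3(\{1,2\})=0$, listed in Proposition~\ref{p4}(iii).
\item For $n\geq 7$ there are $n!$, forming two conjugacy classes of size
$n!/2$. These are represented by the regular and the alternating cross-sections.
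\end{enumerate}
The stabilizer in $\Sym_n$ of a canonical cross-section is $\{\id,\tau\}$,
except when $n=5$ and $s_2(\{1,2\})\neq s_2(\{1,3\})$, in which case it is
trivial. The $\mathcal{L}$--cross-sections are the reflections of the
$\R$--cross-sections.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq 2$. A permutation stabilizing a
canonical cross-section has the form $t_1^{c_1}\cdots t_m^{c_m}$, and
\eqref{gauge} with $e=B_1$ shows that all $c_r$ are equal. So it is $\id$ or
$\tau$. Again by \eqref{gauge}, $\tau$ lies in the stabilizer if and only if
$s_r(e\tau)=s_r(e)$ for all $r$ and $e$. For $n=5$ this means that
$s_2(\{1,2\})=s_2(\{1,3\})$. For $n\neq 5$ it holds for all the cross-sections
in Proposition~\ref{p4}, since $\tau$ preserves $d$ and, for $n=6$, sends each
link in $\{1,2,3,4\}$ to its complement in that set. It then holds for all
canonical cross-sections, because they are conjugate to normalized ones by
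products of the $t_r$, and these commute with $\tau$.

Let $N$ be the number of normalized cross-sections. There are $N\cdot n!$
choices of a cross-section $\Theta$ and a permutation $\sigma$ with
$\Theta^\sigma$ normalized. By Proposition~\ref{p5} there are therefore
$N\cdot n!/2$ cross-sections, and their conjugacy classes correspond to the
orbits of $\tau$ on the normalized ones. We have just seen that these orbits are
singletons, apart from one orbit of size two for $n=5$. Proposition~\ref{p4} and
the stabilizers now give all the numbers and representatives.

In (iii) there are no signs, so the canonical cross-section is unique, and the
three listed conjugates have different right brackets. In (v), conjugation by
$t_2$ changes $s_2(\{1,2\})$, so this sign can be made $0$.
\end{proof}

\begin{theorem}\label{iso}
For $n\geq 5$ every isomorphism between $\R$--cross-sections of $\B_n$ is
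conjugation by a permutation. For every $n$, two $\R$--cross-sections are
isomorphic if and only if they are conjugate. In particular, the regular and the
alternating cross-sections are not isomorphic for $n\geq 5$.
\end{theorem}

\begin{proof}
Let $n\geq 5$ and let $\varphi\colon\Theta\to\Gamma$ be an isomorphism. By (P1)
and \eqref{gen}, we have $\alpha_F\in\alpha_E\Theta$ if and only if
$E\subseteq F$, and likewise in $\Gamma$. So $\varphi$ induces an automorphism
of the set of matchings ordered by inclusion. This automorphism is given by a
permutation of the pairs which preserves disjointness in both directions.

We now use a classical argument about line graphs, see \cite{Wh}. A family of
pairwise intersecting pairs either has a common point or is a triangle. So the
families of $n-1\geq 4$ pairwise intersecting pairs are exactly the stars
$\{e: x\in e\}$, $x\in M$. The stars are therefore permuted, say by
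$\sigma\in\Sym_n$. Each pair is the only common member of two stars, so $e$ is
sent to $e\sigma$. Replacing $\Theta$ by $\Theta^\sigma$, we may assume that
$\varphi$ preserves $\lambda$, and we have to show that it is the identity.

Let $\alpha=\alpha_e\in\Theta$ and $\beta=\varphi(\alpha)$. Take a pair
$g\subseteq M\setminus e$ and put $f=g\alpha$. Then
\[
\lambda\bigl(\beta\varphi(\alpha_f)\bigr)=\lambda(\alpha\alpha_f)=\{e,g\},
\]
so $g\beta=f=g\alpha$ by (P3). Since $|M\setminus e|\geq 3$, each point of
$M\setminus e$ is the intersection of two such pairs $g$. Hence $\alpha$ and
$\beta$ have the same lines. Each has just one bracket on either side, so
$\alpha=\beta$. The $\alpha_e$ generate $\Theta$, and thus $\varphi$ is the
identity.

For $n\leq 4$ all cross-sections are conjugate by Theorem~\ref{main}. For
$n\geq 5$ the regular and the alternating cross-sections are distinct,
normalized and fixed by $\tau$, so they are not conjugate by
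Proposition~\ref{p5}.
\end{proof}

\section{On $\R$--cross-sections in $\B_5$}\label{s5}

Two statements in the arXiv text of \cite{KMM} need to be amended for $n=5$. We
have not compared that text with the journal version.

First, \cite[Theorem~19]{KMM} gives the stabilizer $\{\id,\tau\}$ without
exception. By Proposition~\ref{p3}, and in agreement with
\cite[Proposition~9(v)]{KMM}, some canonical cross-section of $\B_5$ contains
\begin{align*}
\alpha_{\{1,2\}}&=\bigl\{\{1,2\},\{3,1'\},\{4,2'\},\{5,3'\},\{4',5'\}\bigr\},\\
\alpha_{\{1,3\}}&=\bigl\{\{1,3\},\{2,1'\},\{4,3'\},\{5,2'\},\{4',5'\}\bigr\}.
\end{align*}
The conjugate of the first element by $\tau=(2,3)(4,5)$ has the left bracket
$\{1,3\}$ and the line $\{4,2'\}$. It is thus $\R$--related to the second
element but different from it, so $\tau$ does not stabilize this cross-section.

Second, the remark closing \cite[Section~4]{KMM} asserts that all
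$\R$--cross-sections of $\B_5$ are isomorphic. By Theorems~\ref{main}
and~\ref{iso}, the number of isomorphism classes is $1$ for $n\leq 4$, $3$ for
$n=5$, $4$ for $n=6$, and $2$ for $n\geq 7$.

\begin{thebibliography}{KMM}

\bibitem[Bo]{Bo} E.~Bondar, Classification of $\mathcal{L}$-cross-sections of
the finite symmetric semigroup up to isomorphism, Algebra Discrete Math. 21
(2016), no.~1, 1--17.

\bibitem[Br]{Br} R.~Brauer, On algebras which are connected with the semisimple
continuous groups, Ann. of Math. (2) 38 (1937), 857--872.

\bibitem[CR]{CR} D.~F.~Cowan, N.~R.~Reilly, Partial cross-sections of symmetric
inverse semigroups, Internat. J. Algebra Comput. 5 (1995), no.~3, 259--287.

\bibitem[GM]{GM} O.~Ganyushkin, V.~Mazorchuk, $\mathcal{L}$- and
$\R$-cross-sections in $\mathcal{IS}_n$, Comm. Algebra 31 (2003), no.~9,
4507--4523.

\bibitem[Ko]{Ko} E.~Kochubinska, On isomorphisms of $\R$- and
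$\mathcal{L}$-cross-sections of wreath products of finite inverse symmetric
semigroups, arXiv:2006.15546.

\bibitem[KMM]{KMM} G.~Kudryavtseva, V.~Maltcev, V.~Mazorchuk, $\mathcal{L}$- and
$\R$-cross-sections in the Brauer semigroup, Semigroup Forum 72 (2006),
223--248; arXiv:math/0411548. Statement numbers refer to the arXiv text.

\bibitem[Ma]{Ma} V.~Mazorchuk, On the structure of Brauer semigroup and its
partial analogue, Problems in Algebra 13 (1998), 29--45.

\bibitem[Pe]{Pe} V.~Pyekhtyeryev, $\mathcal{H}$- and $\R$-cross-sections of the
full finite semigroup $T_n$, Algebra Discrete Math. (2003), no.~3, 82--88.

\bibitem[Wh]{Wh} H.~Whitney, Congruent graphs and the connectivity of graphs,
Amer. J. Math. 54 (1932), 150--168.

\end{thebibliography}

\end{document}
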